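\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title{Subnormal subgroups of least growth\\ and the critical dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If $H$ is a subgroup of a free group $F$ with exponential growth rate $\alpha_H$, then every nontrivial normal subgroup of $H$ has growth rate at least $\sqrt{\alpha_H}$. We (1) prove that for $1\ne H\triangleleft F$ this bound is attained if and only if $F/H$ does not have polynomial growth of degree at most $4$; (2) give a criterion for equality valid for all noncyclic $H$; (3) prove the inequality $\sum_z G(x,z)^2G(z,y)\le C\,G(x,y)$ for the Green function at the spectral radius of every nonamenable Cayley graph; (4) construct non-elementary Kleinian groups having a normal subgroup with exactly half the critical exponent; and (5) determine the cogrowth of the subnormal closures of finite sets in normal subgroups of infinite index.
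\end{abstract}

{\bf Key words:} free group, subnormal subgroup, growth, cogrowth, critical exponent, Green function, Ramanujan graph.

\medskip

{\bf AMS Mathematical Subject Classification:} 20E05, 20E15, 20F69, 05C81, 30F40, 60B15.

\section{Introduction}

Let $F=F_m$ be a free group with a fixed basis $x_1,\dots,x_m$, where $m\ge2$, and put $q=2m-1$. For $H\le F$, let $g_H(n)$ count the elements of $H$ of length at most $n$. Olshanskii \cite[Theorem 1.5]{O} showed that the {\it growth rate} $\alpha_H=\lim\sqrt[n]{g_H(n)}$ always exists. For $S\subset H$, we write $\la S\ra^H_1=\la S\ra^H$ for the normal closure of $S$ in $H$, and $\la S\ra^H_{\ell+1}$ for its normal closure in $\la S\ra^H_\ell$.

How quickly can the growth drop along a subnormal series? Counting conjugates of one element gives
\begin{equation}\label{half}
\alpha_N\ge\sqrt{\alpha_H}\qquad\text{whenever }1\ne N\triangleleft H
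\end{equation}
\cite[Remark 5.5]{O}. Grigorchuk \cite{Gr} proved that the inequality is strict for $H=F$. Olshanskii \cite[Theorem 1.8]{O} proved that the growth rates of nontrivial $\ell$-subnormal subgroups of $F$ have infimum $q^{2^{-\ell}}$, which is not attained.

The geometric form of (\ref{half}) is the inequality $\delta(N)\ge\delta(H)/2$ of Falk and Stratmann \cite{FS} for critical exponents of non-elementary Kleinian groups. It has been extended to many other actions \cite{Ro,MYJ,AC,Co}. It is strict when the Poincar\'e series of $H$ diverges at its critical exponent \cite{Ro,Ja,MYJ}, and there are sequences of normal subgroups approaching the bound \cite{BMT,O,JM}. These results leave two questions. Can equality hold? Is divergence the only obstruction to it? We know of no earlier non-elementary example of equality. Our main theorem answers both questions.

\begin{theorem}\label{main}
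Let $H$ be a nontrivial normal subgroup of $F$.

(1) If $F/H$ has polynomial growth of degree at most $4$ (finite groups included), then $\alpha_N>\sqrt{\alpha_H}$ for every nontrivial normal subgroup $N$ of $H$.

(2) In all other cases there is $h\in H$ such that, for every $\ell\ge1$ and all sufficiently large $k$, the growth rate of $\la h^k\ra^H_\ell$ is exactly $\alpha_H^{\,2^{-\ell}}$.
\end{theorem}

The series $\sum_{h\in H}\alpha_H^{-|h|}$ diverges only when the degree is at most $2$, so the degrees $3$ and $4$ exhibit a new obstruction. For example, the derived subgroup of $F_m$ has a normal subgroup of growth rate $\sqrt q$ exactly when $m\ge5$.

A $2m$-regular graph is called {\it Ramanujan} if its simple random walk has the same spectral radius $\sqrt q/m$ as the $2m$-regular tree.

\begin{coro}\label{ram}
Let $1\ne H\triangleleft F$. The Cayley graph of $F/H$ has a connected regular covering that is Ramanujan and is not a tree if and only if $F/H$ does not have polynomial growth of degree at most $4$.
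\end{coro}

Theorem \ref{main} comes from a criterion that applies to every noncyclic $H\le F$. Let $\Gamma(H)$ be the core of the coset graph of $H$. For directed edges, write $e\to f$ if $ef$ is a reduced path. For a function $\eta$ on the directed edges of $\Gamma(H)$, put
$$B\eta(e)=\sum_{e\to f}\eta(f),\qquad
Q\eta(e)=\sum_{\substack{e\to f,\ e\to f'\\ f\ne f'}}\eta(f)\eta(f'),$$
the second sum being over ordered pairs. We say that $H$ satisfies {\it condition $C(p)$} if there is a bounded positive function $\eta$ such that
\begin{equation}\label{LE}
\eta\ge p\,(B\eta+Q\eta).
\end{equation}

\begin{theorem}\label{crit}
Let $H$ be a noncyclic subgroup of $F$, and let $0<p<1$.

(1) $H$ has a nontrivial normal subgroup $N$ with $\alpha_N\le p^{-1/2}$ if and only if it satisfies $C(p)$.

(2) $C(p)$ holds if $p<1/\alpha_H$ and fails if $\sum_{h\in H}p^{|h|}=\infty$.

(3) If $C(p)$ holds, then there is $h\in H\setminus\{1\}$ such that, for every $\ell\ge1$ and all sufficiently large $k$, the growth rate of $\la h^k\ra_\ell^H$ is at most $p^{-2^{-\ell}}$.
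\end{theorem}

Thus (\ref{half}) is sharp inside every noncyclic subgroup, and it is attained precisely when $C(1/\alpha_H)$ holds. For normal $H$, this condition turns out to be a property of the random walk on $F/H$. Classical estimates decide it when $F/H$ is amenable. For nonamenable groups we need the following result.

\begin{theorem}\label{green}
Let $P$ be the simple random walk on a connected vertex-transitive graph of finite degree $d$ with spectral radius $\rho<1$. Then $G=\sum_{n\ge0}\rho^{-n}P^n$ satisfies
$$\sum_zG(x,z)^2\,G(z,y)\le\frac{2d\,G(x,x)^2}{(1-\rho)^2}\;G(x,y)\qquad\text{for all }x,y.$$
\end{theorem}

Here $G$ is finite by a theorem of Guivarc'h \cite[Theorem 7.8]{W}, whereas $\sum_zG(x,z)^2$ is infinite already for trees. The closest general result known to us is Hutchcroft's theorem \cite{Hu} that, on unimodular transitive graphs, two independent branching random walks with mean offspring $1/\rho$ meet finitely often almost surely. Theorem \ref{green} bounds an expected number of intersections, between such a branching walk and a path conditioned on its endpoints.

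Equality also occurs in the setting of Falk and Stratmann.

\begin{theorem}\label{klein}
Let $F=\la x_1,\dots,x_m\ra$ be a Schottky group of rank $m\ge5$ acting on a real hyperbolic space, let $H=[F,F]$, and let $N=\la [x_1,x_2]^k\ra^H$. Then $\delta(N)=\delta(H)/2$ for all sufficiently large $k$.
\end{theorem}

We do not prove the analog of the whole of Theorem \ref{main} for Kleinian or hyperbolic groups.

Finally, consider the {\it cogrowth function} $f_N(n)$, the number of cosets $Nw$ with $|w|\le n$. Theorem 1.9 of \cite{O} finds its order for the subnormal closures of a free generator. The general answer again depends only on the growth of $F/H$, and now the critical degree is $2$.

\begin{theorem}\label{cogr}
Let $H$ be a normal subgroup of infinite index in $F$, and let $S$ be a nonempty finite subset of $H\setminus\{1\}$.

(1) The cogrowth function of $\la S\ra^H$ is $\Theta(q^n/\sqrt n)$ if $F/H$ is virtually $\mathbb Z$, is $\Theta(q^n/\log n)$ if $F/H$ is virtually $\mathbb Z^2$, and is $\Theta(q^n)$ otherwise.

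(2) For $\ell\ge2$, the cogrowth function of $\la S\ra_\ell^H$ is $\Theta(q^n)$.
\end{theorem}

Theorem \ref{crit} occupies Sections \ref{quad} and \ref{cyc}. The first extracts a solution of (\ref{LE}) from a normal subgroup. The second lifts a solution to the covering defined by a power of a cycle; such coverings have the tree-like structure exploited in \cite[Section 5]{O}. Section \ref{sq} proves Theorem \ref{green} and is independent of the others. It rests on the fact that squaring the entries of an inverse $M$-matrix gives an inverse $M$-matrix \cite{Ch,DMS}. We combine these ingredients in Section \ref{norm}. Theorems \ref{klein} and \ref{cogr} are proved in Sections \ref{kl} and \ref{cog}.

\section{Reduced paths and a quadratic inequality.}\label{quad}

Graphs may have loops and multiple edges. An edge $e$ is directed, with origin $e_-$, terminus $e_+$ and inverse $\bar e\ne e$. We call $f$ a {\it successor} of $e$ if $e\to f$.

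Let $H\le F$ be noncyclic. The union $T_H$ of the axes of its nontrivial elements is the minimal $H$-invariant subtree of the Cayley tree, and $\Gamma(H)=H\backslash T_H$. We use two standard facts.

\begin{enumerate}
\item[(a)] $\Gamma(H)$ has a vertex of degree at least $3$. Any two edges are the first and the last edges of some reduced path, because the pairs of ends of axes are dense in $\partial T_H\times\partial T_H$.
\item[(b)] If $1\ne N\triangleleft H$, then $N$ is noncyclic and $T_N=T_H$. Hence $\Gamma(N)\to\Gamma(H)$ is a regular covering.
\end{enumerate}

The entry $B^n(e,f)$ counts the reduced paths with $n+1$ edges that begin with $e$ and end with $f$. Put $K_p=\sum_{n\ge0}p^nB^n$. Extending paths gives
\begin{equation}\label{har}
K_p(e',f')\ge p^{i+j}K_p(e,f)\quad\text{if }B^i(e',e)>0\text{ and }B^j(f,f')>0.
\end{equation}
By (a), the entries of $K_p$ are all finite or all infinite, and they are finite exactly when $\sum_{h\in H}p^{|h|}<\infty$. If $\eta,\sigma\ge0$ and $\eta\ge pB\eta+\sigma$, then iteration gives $\eta\ge K_p\sigma$. Note also that a solution of (\ref{LE}) remains a solution when multiplied by a number in $(0,1]$.

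\begin{lemma}\label{source}
Assume $C(p)$. Then $K_p$ is finite, and so $\alpha_H\le1/p$. Moreover, for every finite set $E$ of edges and every $\varepsilon>0$, there are $\theta>0$ and a function $\phi$ with $0<\phi\le\varepsilon$ such that
$$\phi\ge p\,(B\phi+3Q\phi+\theta\,1_E).$$
\end{lemma}

\proof Let $\eta$ be a bounded positive solution of (\ref{LE}). Then $\eta\ge pK_p(Q\eta)$, and $Q\eta$ is not identically zero by (a). Hence $K_p$ is finite, and by (\ref{har}) there is $s>0$ with $sK_p1_E\le\eta$. Put $\phi=t(\eta+sK_p1_E)$, so that $\phi\le2t\eta$. Then
$$\phi-pB\phi\ge tp\,Q\eta+ts1_E\ge\frac p{4t}\,Q\phi+ts1_E,$$
and it suffices to take $t$ small.
\endproof

\begin{lemma}\label{bounded}
Suppose that (\ref{LE}) has a positive solution $\eta$ such that $\eta(f)\eta(f')\le1$ for any two distinct edges with a common origin. Then $C(p)$ holds.
\end{lemma}

\proof Choose $e_0$ with $t=p\,Q(\eta/2)(e_0)>0$, and define
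$$\eta_0=0,\qquad \eta_{n+1}=p(B\eta_n+Q\eta_n)+t\,1_{e_0}.$$
These functions have finite support and increase with $n$. They are at most $\eta/2$, since $\eta/2\ge p\,(B(\eta/2)+2Q(\eta/2))$.

Let $\eta_n$ attain its maximum $M$ at $e$. At most one successor of $e$ has value greater than $1$, and $Q\eta_n\le q^2$. Therefore
$$M\le\eta_{n+1}(e)\le p(M+q+q^2)+t.$$
As $p<1$, this bounds $M$ independently of $n$. The limit of the $\eta_n$ is a bounded solution of (\ref{LE}), and it is positive by (a).
\endproof

\begin{lemma}\label{sub}
$C(p)$ holds for every $p<1/\alpha_H$.
\end{lemma}

\proof Fix $p<p_1<1/\alpha_H$ and an edge $e_0$, and put $g=K_{p_1}(\cdot,e_0)$. Let $f\ne f'$ have a common origin. The inverse of a reduced path from $f$ to $e_0$, followed by a reduced path from $f'$ to $e_0$, is a reduced path from $\bar e_0$ to $e_0$. A path with $n+1$ edges arises in this way at most $n$ times. Hence
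$$g(f)g(f')\le A:=\sum_nn\,p_1^{n-1}B^n(\bar e_0,e_0)<\infty.$$
The smaller factor is at most $\sqrt A$, so $Qg\le2q\sqrt A\,Bg$. Since $g\ge p_1Bg$, Lemma \ref{bounded} applies to a small multiple of $g$.
\endproof

The next lemma is where normality is used.

\begin{lemma}\label{ricc}
If $1\ne N\triangleleft H$ and $\alpha_N\le p^{-1/2}$, then $H$ satisfies $C(p)$.
\end{lemma}

\proof Put $u=\sqrt p$, and fix an edge $e_0$ of $\Gamma(N)$. For $u/2\le z<u$, the function $K_z(\cdot,e_0)/K_z(e_0,e_0)$ on $\Gamma(N)$ is finite. By (\ref{har}), its value at each edge is bounded away from $0$ and $\infty$ uniformly in $z$. A pointwise limit along a sequence $z\uparrow u$ is a positive function $\Psi$ with $\Psi\ge uB\Psi$.

For an edge of $\Gamma(H)$, define its $\zeta$-value as the infimum of $\Psi(e)/\Psi(\bar e)$ over all its lifts $e$. We also regard $\zeta$ as a function on $\Gamma(N)$, so that $\Psi(e)\ge\zeta(e)\Psi(\bar e)$. By (a), $B^j(e,\bar e)>0$ for some $j$. Since the covering is regular, the same $j$ serves all the lifts of a given edge. Thus $\zeta(e)\ge u^j>0$.

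Now let $e$ be an edge of $\Gamma(N)$, and let $f,f'$ range over its successors. The successors of $\bar f$ are $\bar e$ and the edges $f'\ne f$. Also $\Psi(f')\ge\zeta(f')\Psi(\bar f')\ge u\zeta(f')\Psi(\bar e)$. Consequently
$$\Psi(e)\ge u\sum_f\zeta(f)\Psi(\bar f)\ge
u^2\,\Psi(\bar e)\sum_f\zeta(f)\Big(1+u\sum_{f'\ne f}\zeta(f')\Big).$$
Taking the infimum over the lifts gives $\zeta\ge p(B\zeta+uQ\zeta)$. Therefore $\eta=u\zeta$ solves (\ref{LE}).

For distinct edges $f,f'$ of $\Gamma(N)$ with a common origin we have $\Psi(f)\ge\zeta(f)\Psi(\bar f)\ge\eta(f)\Psi(f')$, and likewise $\Psi(f')\ge\eta(f')\Psi(f)$. Hence $\eta(f)\eta(f')\le1$, and Lemma \ref{bounded} completes the proof.
\endproof

\begin{rem}
Condition $C(p)$ has a probabilistic meaning, which we shall not use. Open the edges of $T_H$ independently with probability $p$, and fix a vertex $o$ of $\Gamma(H)$. Let $Z_e$ count the vertices over $o$ reached by open reduced paths beginning with a given lift of $e$. Then ${\bf E}(1+t)^{Z_e}-1$ is the least nonnegative solution of
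$$\eta(e)=p\Big[(1+t1_{e_+=o})\prod_{e\to f}(1+\eta(f))-1\Big].$$
The bracket is at least $B\eta+Q\eta/2$, and it is at most $B\eta+Q\eta+3t1_{e_+=o}$ when $B\eta\le1$. By Lemma \ref{source}, $C(p)$ therefore says that the $Z_e$ have a uniformly bounded exponential moment. Compare \cite{AHJ}: the local time of a critical branching random walk on $\mathbb Z^d$ has an exponential tail just for $d\ge5$.
\end{rem}

\section{Normal closures of cycles; proof of Theorem \ref{crit}.}\label{cyc}

Let $c$ be a simple cycle in $\Gamma(H)$. Joining it to the base vertex of the coset graph defines an element $h\in H$. Put $N=\la h^k\ra^H$ and $L=k|c|$, where $k\ge1$.

\begin{lemma}\label{cactus}
The preimage of $c$ in $\Gamma(N)$ is a disjoint union of cycles of length $L$. Contracting each of them to a point produces a tree.
\end{lemma}

\proof Counting the signed passages through one edge of $c$ gives a homomorphism $H\to\mathbb Z/k$ that kills $N$ and sends $h$ to $1$. So $h$ has order $k$ modulo $N$, which proves the first claim. The lifted cycles normally generate $\pi_1\Gamma(N)=N$, so the contracted graph is simply connected.
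\endproof

Below, the {\it cycles} of $\Gamma(N)$ are the components of this preimage. All other edges are bridges. Let $1_c$ be the indicator of the edges terminating on $c$, and put $\varepsilon_p=(1-\sqrt p)/(10q)$. We call the pair $(\Gamma(H),c)$ {\it $(p,\theta)$-good} if there is a function $\phi$ with
\begin{equation}\label{good}
0<\phi\le\varepsilon_p,\qquad\phi\ge p\,(B\phi+3Q\phi+\theta1_c).
\end{equation}

\begin{lemma}\label{lift}
There are $L_0$ and $\theta'>0$, depending only on $p,\theta,q$, with the following property. If $(\Gamma(H),c)$ is $(p,\theta)$-good and $L\ge L_0$, then $(\Gamma(N),\tilde c)$ is $(\sqrt p,\theta')$-good for each cycle $\tilde c$ of $\Gamma(N)$.
\end{lemma}

\proof Put $u=\sqrt p$, $\varepsilon=\varepsilon_p$ and $\lambda=(1+u)/2$, so that $u(1+5q\varepsilon)\le\lambda<1$. We may assume $\theta\le\varepsilon$. Choose $L_0\ge3$ and $y^*>0$ so that for $L\ge L_0$,
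$$\lambda+\lambda^{L-1}\le1,\qquad 2\lambda^L\le\frac{p\theta}4,$$
$$y^*\le\min\Big(\frac19,\frac u3,\varepsilon_u\Big),\qquad
3q^2y^*\le\min\Big(\frac{p\theta}4,\frac{1-\lambda}8\Big).$$
Pull $\phi$ back to $\Gamma(N)$. We shall build a function $\Psi$ with $0<\Psi\le y^*$ from local pieces.

\medskip
{\bf The local pieces.} Let $b$ be an edge with origin $v$, and let $0<y\le y^*$. Put $\kappa=\theta/2$ if $v$ lies on a cycle, and $\kappa=0$ otherwise. The {\it piece} $X=X_{b,y}$ is defined on the edges incident to $v$ by $X(b)=y$, $X(\bar b)=\phi(\bar b)y$, and
$$X(\bar f)=uy(1+\kappa+2s_f),\qquad X(f)=\phi(f)X(\bar f)$$
for each $f\ne b$ with origin $v$. Here $s_f$ is the sum of $\phi(f')$ over the edges $f'\ne b,f$ with origin $v$. We have $X(\bar f)\le\lambda y$, and all values of $X$ are at most $y$. We claim that at every edge terminating at $v$,
\begin{equation}\label{piece}
X\ge u(BX+3QX)+p\kappa y.
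\end{equation}

At $\bar f$, we have $BX\le y(1+s_f)$ and $3QX\le9y^2s_f\le ys_f$, which gives (\ref{piece}). At $\bar b$, we have
$$BX=uy\big((1+\kappa)B\phi+2Q\phi\big),\qquad 3QX\le3y^2Q\phi\le uy\,Q\phi.$$
Since $B\phi\le1$, it follows that $u(BX+3QX)\le py(B\phi+3Q\phi+\kappa)$. On the other hand, $X(\bar b)\ge py(B\phi+3Q\phi+2\kappa)$ by (\ref{good}). This proves the claim.

\medskip
{\bf The root cycle.} Put $\Psi=y^*/4$ on the edges of $\tilde c$, in both directions. For each bridge $f$ leaving $\tilde c$, put $\Psi(\bar f)=y^*$ and $\Psi(f)=\phi(f)y^*$. At an edge of $\tilde c$ we have $uB\Psi\le\lambda y^*/4$. At a bridge entering $\tilde c$ we have $B\Psi\le(1/2+q\varepsilon)y^*$. In both cases $\Psi-uB\Psi\ge(1-\lambda)y^*/4$, and so
$$\Psi\ge u(B\Psi+3Q\Psi+\theta'),\qquad\text{where }\theta'=(1-\lambda)y^*/8.$$

We now move outwards along the tree of Lemma \ref{cactus}. For each bridge $f$ pointing away from $\tilde c$ we maintain
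\begin{equation}\label{inv}
\Psi(\bar f)\le y^*,\qquad\Psi(f)=\phi(f)\Psi(\bar f).
\end{equation}
Suppose that (\ref{inv}) has been arranged for $f$. Put $v_0=f_+$, $b=\bar f$ and $y=\Psi(b)$. The piece $X_{b,y}$ agrees with $\Psi$ on $b$ and $\bar b$.

\medskip
{\bf Case 1:} $v_0$ is not on a cycle. Let $\Psi=X_{b,y}$ on the edges incident to $v_0$. Then (\ref{inv}) persists, and (\ref{piece}) gives the required inequality at the edges terminating at $v_0$.

\medskip
{\bf Case 2:} $v_0$ lies on a cycle $v_0,v_1,\dots,v_{L-1}$. Place the piece $X_{b,y}$ at $v_0$ and go once around the cycle. At $v_j$, for $j=1,\dots,L-1$, place the piece whose distinguished edge leads to $v_{j-1}$ and whose parameter $y_j^+$ is the value given to this edge by the preceding piece. Consecutive pieces agree on their common edges, and $y_j^+\le\lambda^jy$. Do the same in the opposite direction, starting from the same piece at $v_0$. This places a second piece at $v_j$, with parameter $y_j^-\le\lambda^{L-j}y$.

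On the edges incident to $v_j$, $j\ne0$, let $\Psi$ be the sum of the two pieces at $v_j$. This is consistent, and these values are at most $Y_j=y_j^++y_j^-\le y$. On the bridges incident to $v_0$, let $\Psi=X_{b,y}$, and put $Y_0=y$. Then (\ref{inv}) persists. On the cycle edges incident to $v_0$, the function $\Psi$ exceeds $X_{b,y}$ only by the contributions from the ends of the two rounds, each at most $\lambda^Ly$.

By (\ref{piece}), at every edge terminating at $v_j$ we get
$$\Psi-uB\Psi\ge\Big(\frac{p\theta}2-2\lambda^L\Big)Y_j\ge\frac{p\theta}4\,Y_j\ge3q^2Y_j^2\ge3uQ\Psi.$$
The induction is complete, and $\Psi$ shows that $(\Gamma(N),\tilde c)$ is $(u,\theta')$-good.
\endproof

{\bf Proof of Theorem \ref{crit}.} Part (2) is contained in Lemmas \ref{source} and \ref{sub}.

For part (3), fix a simple cycle $c$ and the corresponding element $h$. By Lemma \ref{source}, $(\Gamma(H),c)$ is $(p,\theta)$-good for some $\theta$. Apply Lemma \ref{lift} with exponent $k$. In the core of $\la h^k\ra^H$, the element $h^k$ corresponds to a simple cycle of length $k|c|$. So we can apply the lemma $\ell-1$ more times with exponent $1$, and the length of the cycle stays equal to $k|c|$. The constants in these $\ell$ steps do not depend on $k$. Hence for large $k$ the subgroup $\la h^k\ra_\ell^H$ satisfies $C(p^{2^{-\ell}})$, and Lemma \ref{source} bounds its growth rate.

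Part (1) follows from part (3) and Lemma \ref{ricc}. $\Box$

\section{The square of the Green function.}\label{sq}

We keep the notation of Theorem \ref{green}. Fix $1<r<1/\rho$, and put $G_r=\sum_nr^nP^n$ and $\gamma=G_r(x,x)$. Let $\Lambda$ be a finite connected set of vertices, $\Delta$ the restriction of $I-rP$ to $\Lambda$, and $G_\Lambda=\Delta^{-1}$. The entries of $G_\Lambda$ are positive and do not exceed those of $G_r$. Let $U_\Lambda$ be the matrix with entries $G_\Lambda(x,y)^2$.

The off-diagonal entries of $U_\Lambda^{-1}$ are known to be nonpositive \cite{Ch,DMS}. We need a quantitative version. The idea of multiplying $U_\Lambda$ by $\Delta$ is taken from \cite{DMS}.

\begin{lemma}\label{had}
We have $U_\Lambda\ge I/2$ as quadratic forms, and
$$U_\Lambda^{-1}(x,y)\le-P(x,y)^2/\gamma^2\qquad\text{for }x\ne y.$$
\end{lemma}

\proof Since $0<\Delta\le2I$, we have $G_\Lambda\ge I/2$. The diagonal entries of $G_\Lambda$ are at least $1$, so the first claim follows from the Schur product theorem.

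In the rest of the proof $P$ is restricted to $\Lambda$. Write $g_z=G_\Lambda(\cdot,z)$. Fix $y$, put $g=g_y$, and let $D$ be the diagonal matrix with entries $g(x)$. Consider $Z=\Delta D^{-1}U_\Lambda$, whose column $z$ is $\Delta(g_z^2/g)$. For $x\ne z$, the Cauchy--Schwarz inequality gives
$$g_z(x)^2=\big(rPg_z(x)\big)^2\le rPg(x)\cdot rP(g_z^2/g)(x)\le g(x)\cdot rP(g_z^2/g)(x).$$
Thus $Z(x,z)\le0$, and we can write $Z=Z_0-Z_1$ with $Z_0$ diagonal and $Z_1$ having nonnegative entries and zero diagonal. Clearly $Z_0(x,x)\le\gamma^2/g(x)$.

The matrix $G_\Lambda Z=D^{-1}U_\Lambda$ has positive entries. So any row $v$ of $G_\Lambda$ is a positive vector with $vZ_1<vZ_0$. It follows that $Z_0$ has positive diagonal and that $Z_1Z_0^{-1}$ has spectral radius less than $1$. The Neumann series then shows that $Z^{-1}\ge Z_0^{-1}$ entrywise.

Finally, $Z1_y=\Delta g=1_y$ and $U_\Lambda^{-1}=Z^{-1}\Delta D^{-1}$. Hence for $x\ne y$,
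$$U_\Lambda^{-1}(x,y)=-\frac{(Z^{-1}rP1_y)(x)}{g(y)}\le-\frac{rP(x,y)\,g(x)}{\gamma^2\,g(y)}\le-\frac{P(x,y)^2}{\gamma^2},$$
because $g(x)\ge rP(x,y)g(y)$ and $r>1$.
\endproof

{\bf Proof of Theorem \ref{green}.} Let $U(x,y)=G_r(x,y)^2$. As $G_r$ is bounded on $\ell^2$ and the graph is transitive, all rows of $U$ have the same finite sum $\chi$. Let $\Lambda$ exhaust the graph, and extend $U_\Lambda$ by the identity outside $\Lambda$. These operators lie between $I/2$ and $\chi I$, and they converge strongly to $U$. So their inverses converge strongly to $U^{-1}$. By Lemma \ref{had} and transitivity,
$$U^{-1}=aI-b,\qquad b(x,x)=0,\qquad b(x,z)\ge P(x,z)^2/\gamma^2\quad(x\ne z).$$
Summing a row of the identity $aU=I+bU$ gives $a\chi=1+\chi\sum_zb(x,z)$. Thus $\sum_zb(x,z)\le a$.

Fix $y$ and put $g=G_r(\cdot,y)$. Since $g^2=U1_y$, we also have $b(g^2)\le ag^2$. These two inequalities yield
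\begin{align*}
2g(x)\,(U^{-1}g)(x)&\ge\sum_zb(x,z)\big(g(x)-g(z)\big)^2\\
&\ge\frac1{d\gamma^2}\Big(\sum_zP(x,z)\big(g(x)-g(z)\big)\Big)^2
\ge\frac{(1-1/r)^2}{d\gamma^2}\,g(x)^2.
\end{align*}
The last step uses $Pg\le g/r$. As $g\in\ell^2$ and $U$ has positive entries, we conclude that $Ug\le2d\gamma^2(1-1/r)^{-2}g$. It remains to let $r\uparrow1/\rho$. $\Box$

\section{Normal subgroups of $F_m$; proof of Theorem \ref{main}.}\label{norm}

Let $P$ be the simple random walk on the coset graph of a subgroup $H$, let $\rho$ be its spectral radius, and put $G_r=\sum_nr^nP^n$. We use the following known results.

\begin{enumerate}
\item[(i)] (Grigorchuk \cite{Gr}.) If $\alpha_H\le\sqrt q$, then $2m\rho=2\sqrt q$. Otherwise $2m\rho=\alpha_H+q/\alpha_H$. The second case holds whenever $1\ne H\triangleleft F$. For such $H$, we have $\rho=1$ if and only if $F/H$ is amenable (Kesten).
\item[(ii)] (Gromov, Varopoulos; see \cite[Sections 5, 14, 15]{W}.) Let $H\triangleleft F$ and let $D\ge0$ be an integer. If $F/H$ has polynomial growth of degree $D$, then $P^{2n}(x,x)=\Theta(n^{-D/2})$. If it does not have polynomial growth of degree less than $D$, then $\sup_{x,y}P^n(x,y)=O(n^{-D/2})$.
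\end{enumerate}

Let $W_p(x,y)$ be the sum of $p^{|\pi|}$ over the reduced paths $\pi$ from $x$ to $y$. The usual three-term recursion for reduced paths in a regular graph gives, for $0<p\le1/q$,
\begin{equation}\label{WG}
W_p=\frac{1-p^2}{1+qp^2}\;G_r,\qquad r=\frac{2mp}{1+qp^2}.
\end{equation}

From now on $1\ne H\triangleleft F$, so $\Gamma(H)$ is the whole Cayley graph of $F/H$. By (i), $r$ increases to $1/\rho$ as $p$ increases to $1/\alpha_H$. Analytic continuation and monotone convergence extend (\ref{WG}) to all $p\le1/\alpha_H$, with infinite values allowed.

By (a) and transitivity, any two edges with a common endpoint are the first and last edges of a reduced path of bounded length. Consequently a positive function $\eta\ge pB\eta$ has comparable values on such edges. Also $K_p(e,f)\le W_p(e_-,f_-)$, while $W_p(x,y)$ is at most the sum of $K_p(e,f)$ over $e_-=x$, $f_-=y$. So (\ref{har}) implies
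\begin{equation}\label{KG}
K_p(e,f)=\Theta\big(G_r(e_-,f_-)\big),
\end{equation}
uniformly in $e$, $f$ and $1/(2q)\le p\le1/\alpha_H$.

Put $p=1/\alpha_H$, $G=G_{1/\rho}$, and $g=G(\cdot,o)$ for a fixed vertex $o$. The next lemma is a discrete instance of the solvability criterion for $-\Delta\psi\ge\psi^2$ found in \cite{KV,GV}.

\begin{lemma}\label{three}
$C(1/\alpha_H)$ holds if and only if $G$ is finite and, for some constant $C$,
\begin{equation}\label{3G}
\sum_zG(x,z)^2G(z,y)\le C\,G(x,y)\qquad\text{for all }x,y.
\end{equation}
\end{lemma}

\proof By symmetry and transitivity, (\ref{3G}) is equivalent to $G(g^2)\le Cg$.

Assume this inequality. Put $\sigma(e)=g(e_-)^2$ and $\eta=tK_p\sigma$. By (\ref{KG}), $\eta(e)=O(t\,g(e_-))$. The function $g$ is at most $g(o)$ and has comparable values at adjacent vertices. Thus $\eta$ is bounded and $Q\eta=O(t^2\sigma)$. Since $\eta-pB\eta=t\sigma$, inequality (\ref{LE}) holds for small $t$.

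Conversely, let $\eta$ be a positive solution of (\ref{LE}), and put $\Phi(x)=\sum_{e_-=x}\eta(e)$. Then $Q\eta(f)=\Theta(\Phi(f_-)^2)$. From $\eta\ge pK_p(Q\eta)$ and (\ref{KG}) we obtain $\Phi\ge s\,G(\Phi^2)$ for some $s>0$. In particular $G$ is finite. With $\Delta=I-P/\rho$, the function $\psi=G(\Phi^2)$ satisfies
$$\Delta\psi=\Phi^2\ge s^2\psi^2,\qquad\psi\ge tg,\quad\text{where }t=\Phi(o)^2.$$
Fix $x$ and put $\tau=g(x)/\psi(x)\le1/t$. We have $g^2/\psi\ge2\tau g-\tau^2\psi$ everywhere, with equality at $x$. Therefore
$$\Delta(g^2/\psi)(x)\le2\tau\Delta g(x)-\tau^2\Delta\psi(x)\le\frac2t\,\Delta g(x)-s^2g(x)^2.$$
So the nonnegative function $w=2g/t-g^2/\psi$ satisfies $\Delta w\ge s^2g^2$. Hence $s^2G(g^2)\le w\le2g/t$.
\endproof

{\bf Proof of Theorem \ref{main}.} By (\ref{half}), Theorem \ref{crit} and Lemma \ref{three}, it suffices to show that ``$G$ is finite and satisfies (\ref{3G})'' is false in case (1) and true in case (2).

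{\bf Part} (1). Here $F/H$ is amenable and $\rho=1$. If $G$ is finite and satisfies (\ref{3G}), then Schur's test with the function $g$ shows that the matrix $U(x,z)=G(x,z)^2$ is bounded on $\ell^2$. Testing $U$ on the indicators of F\o lner sets gives
$$\|U\|\ge\sum_zG(o,z)^2=\sum_n(n+1)P^n(o,o).$$
By (ii), this series diverges when the degree is at most $4$, a contradiction.

{\bf Part} (2). If $F/H$ is nonamenable, apply Theorem \ref{green}. Otherwise $\rho=1$, and by (ii) the numbers $a_n=\sup_{x,y}P^n(x,y)$ satisfy $\sum_n(n+1)a_n<\infty$. Then $G$ is finite, and
\begin{equation}\label{bub}
G(x,z)^2\le\sum_nw_nP^n(x,z),\qquad w_n=2\sum_{j\ge n}a_j,\qquad\sum_nw_n<\infty.
\end{equation}
Since $P^nG\le G$ entrywise, (\ref{3G}) follows. $\Box$

\medskip

{\bf Proof of Corollary \ref{ram}.} The coverings in question are the coset graphs of the nontrivial normal subgroups $N$ of $H$. By (i), such a graph is Ramanujan exactly when $\alpha_N\le\sqrt q$. In case (1) of Theorem \ref{main} we have $\alpha_H=q$, so no such $N$ exists. In case (2) there is $N$ with $\alpha_N=\sqrt{\alpha_H}\le\sqrt q$. $\Box$

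\section{Kleinian groups; proof of Theorem \ref{klein}.}\label{kl}

Hyperbolic distances are additive along reduced words only up to a bounded error, so here we count paths directly. Let $\|w\|$ be the displacement of a fixed point by $w\in F$. Put $\delta=\delta(F)$ and $\omega(w)=e^{-\delta\|w\|/2}$. An orbit map of a Schottky group is a quasi-isometric embedding. By the Morse lemma there are $A\ge1$ and $\lambda<1$ such that
$$\omega(w^{-1})=\omega(w)\le A\lambda^{|w|},\qquad\omega(v)\omega(w)\le\omega(vw)\le A\,\omega(v)\omega(w),$$
where the last inequality is asserted only when there is no cancellation in $vw$.

We use the estimate of Rees \cite{Re} for abelian covers: $\delta(H)=\delta$, and the sum of $e^{-\delta\|h\|}$ over the elements $h\in H$ with $R\le\|h\|\le2R$ is $O(R^{1-m/2})$.

For $z\in\mathbb Z^m=F/H$, let $\mu_j(z)$ be the sum of $\omega(w)^2$ over the reduced words of length $j$ with image $z$. Put $M=\sum_j\mu_j$. As $m\ge5$, Rees' estimate gives $\sum_j(j+1)\mu_j(0)<\infty$.

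\begin{lemma}\label{conv}
$M$ is bounded, and $M*M^2\le CM$ for some constant $C$.
\end{lemma}

\proof The numbers $\xi_s=\sum_{|v|=s}\omega(v)^4$ decay exponentially, since $\sum_v\omega(v)^3<\infty$. Separating the cancelled part in a product of two reduced words, we get
\begin{equation}\label{canc}
\mu_i*\mu_j\le A^4\sum_{s\le\min(i,j)}\xi_s\,\mu_{i+j-2s}.
\end{equation}
Since $\|\mu_j\|_2^2=\mu_j*\mu_j(0)$, it follows that $\sum_j(j+1)\|\mu_j\|_2^2<\infty$. Moreover $\mu_{i+j}\le A^2\mu_i*\mu_j\le A^2\|\mu_i\|_2\|\mu_j\|_2$. Taking $|i-j|\le1$ gives $\sum_j(j+1)\sup\mu_j<\infty$. So $M$ is bounded and, as in (\ref{bub}), $M^2\le\sum_jw_j\mu_j$ with $\sum_jw_j<\infty$. Finally, summing (\ref{canc}) over $i$ shows that $M*\mu_j=O(M)$ uniformly in $j$.
\endproof

{\bf Proof of Theorem \ref{klein}.} The graph $\Gamma(H)$ is the lattice $\mathbb Z^m$. The word $[x_1,x_2]$ labels a unit square $c$, and Lemma \ref{cactus} describes $\Gamma(N)$, with $L=4k$. The {\it weight} of a path is the value of $\omega$ on its label.

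Call a nonempty reduced closed path in $\Gamma(N)$ {\it prime} if it has no intermediate visit to its origin. Every nonempty reduced closed path is a product of primes. Call a prime {\it winding} if its last edge is not inverse to its first edge. By Lemma \ref{cactus}, a winding prime has the form
$$e_1\pi_1e_2\pi_2\cdots\pi_{L-1}e_L,$$
where $e_1\cdots e_L$ is a cycle traversed in one of its two directions and the $\pi_i$ are reduced closed paths, possibly empty. Repeatedly removing mutually inverse end edges, we can write any prime as $\sigma\pi\sigma^{-1}$, where $\pi$ is a winding prime or a product of at least two primes.

Let $\Phi_j(z)$ be the total weight of the primes of length at most $j$ at a vertex lying over $z$. We show by induction that $\Phi_j\le\varepsilon M$ for all $j$, provided that $\varepsilon$ is small and then $k$ is large. Let $M^*=\sup M$, and require
$$A\varepsilon M^*\le1/2,\qquad\lambda(1+2A^2\varepsilon M^*)<1.$$
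We have $\Phi_0=0$. Assume the bound for $j$. At a vertex over $z$, the nonempty products of primes of length at most $j$ have total weight at most $2\varepsilon M(z)$. Those with at least two factors have total weight at most $2A\varepsilon^2M(z)^2$.

Cut a winding prime at both ends of each nonempty $\pi_i$. Every cut costs a factor $A$, and the product of the weights of the remaining arcs is at most the weight of the whole cycle. Thus the winding primes of length at most $j+1$ at one vertex have total weight at most
$$\theta=2A\lambda^L(1+2A^2\varepsilon M^*)^L,$$
which tends to $0$ as $k\to\infty$. They exist only at vertices lying over $c$. Let $1_c$ now denote the indicator of the four vertices of $c$. Summing over $\sigma$, we obtain
$$\Phi_{j+1}\le A^2\,M*\big(\theta1_c+2A\varepsilon^2M^2\big)\le C'(\theta+\varepsilon^2)M.$$
Here we used Lemma \ref{conv} and the fact that $M$ has comparable values at adjacent vertices; the constant $C'$ does not depend on $j,k,\varepsilon$. Choosing $C'\varepsilon\le1/2$ and then $C'\theta\le\varepsilon/2$ completes the induction.

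Consequently $\sum_{w\in N}e^{-\delta\|w\|/2}\le1+2\varepsilon M(0)<\infty$, and so $\delta(N)\le\delta(H)/2$. The opposite inequality is that of \cite{FS}. $\Box$

\section{Cogrowth of subnormal closures; proof of Theorem \ref{cogr}.}\label{cog}

Put $N=\la S\ra^H$. Let $\beta(t)$ be $\sqrt t$, $\log(t+1)$ or $1$, according to the three cases of part (1). Let $e_0,e_1,\dots$ be the random reduced path in $\Gamma(H)$ with transition matrix $B/q$. For $p=z/q$ and $1/2\le z<1$, we have $1-r=\Theta(1-z)$ in (\ref{WG}). Hence (ii) and (\ref{KG}) give, for fixed edges $e$ and $f$,
\begin{equation}\label{Kb}
K_{z/q}(e,f)=\Theta\Big(\beta\Big(\frac1{1-z}\Big)\Big).
\end{equation}

Let $D$ be a finite connected subgraph containing the base vertex $o$ and the closed paths labeled by the elements of $S$. Let $E$ be the set of edges with an endpoint in $D$. For $e\in E$, let $s_n(e)$ be the probability that $e_1,\dots,e_n\notin E$ when $e_0=e$, and put $s_n=\sum_{e\in E}s_n(e)$. For $e_0\in E$, decomposition at the last visit to $E$ gives
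\begin{equation}\label{last}
\sum_{e\in E}K_{z/q}(e_0,e)\sum_nz^ns_n(e)=\frac1{1-z}.
\end{equation}

We claim that $s_n=\Theta(1/\beta(n))$. The sequence $s_n$ is nonincreasing, so the upper bound follows from (\ref{Kb}) and (\ref{last}) with $z=1-1/n$. For the lower bound, take $z=1-1/(Rn)$ with $R\ge1$ and use $\beta(Rn)=O(\sqrt R\,\beta(n))$. This gives
$$c_1\frac{\sqrt R\,n}{\beta(n)}\le\sum_{j<n}s_j+Rn\,s_n\le c_2\frac n{\beta(n)}+Rn\,s_n,$$
with $c_1,c_2>0$ independent of $R$ and $n$. A large fixed $R$ proves the claim.

\medskip
{\bf Part} (1), {\it lower bound.} For some $e\in E$, at least $q^ns_n/\#E$ reduced paths of length $n$ start at $e_+$ and avoid $D$. Precede each of them by a fixed path from $o$ to $e_+$. The resulting labels lie in distinct cosets of $N$. Indeed, contracting $D$ to a point kills $N$ in the fundamental group, and the part of the graph outside $D$ embeds in the contracted graph. Hence $f_N(n)\ge c\,q^n/\beta(n)$ for some $c>0$.

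{\it Upper bound.} Let $\pi$ be the closed path at $o$ labeled by some $w\in S$. A shortest representative of a coset of $N$, read from $o$, cannot contain $\pi$. Indeed, if it equals $vwv'$ with $v\in H$, then $vv'$ is a shorter word in the same coset.

Let $e_0$ have origin $o$, and let $t_n$ be the probability that $e_0\cdots e_n$ does not contain $\pi$. By (a), from each edge of $E$ the walk traverses $\pi$ within a bounded number of steps with probability bounded away from $0$. So the expected number of visits to $E$ before the first traversal is finite. Decomposing at the last visit to $E$, we get $\sum_nz^nt_n=O(\sum_nz^ns_n)$. Since $t_n$ is nonincreasing, $t_n=O(1/\beta(n))$. Summing over $e_0$ and over the lengths gives $f_N(n)=O(q^n/\beta(n))$.

\medskip
{\bf Part} (2). It suffices to treat $\la S\ra_2^H=\la S\ra^N$, which contains all the later closures. Take a finite connected subgraph of $\Gamma(H)$ with noncyclic fundamental group. As $F/H$ is infinite, we may translate it so that it misses $D$. By the contraction argument above, each component of its preimage in the coset graph of $N$ is its universal cover, which is a transient tree. By Rayleigh's monotonicity principle, the coset graph of $N$ is transient.

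So $W_{1/q}$, and hence $K_{1/q}$, is finite on that graph by (\ref{WG}). Define $D$, $E$ and $s_n$ there in the same way. Then (\ref{last}) shows that $s_n$ is bounded away from $0$. The proof of the lower bound in part (1) applies to the pair $(N,\la S\ra^N)$ and gives cogrowth at least $c\,q^n$. The upper bound $O(q^n)$ is trivial. $\Box$

\end{document}
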